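\documentclass[11pt]{amsart}
\usepackage[a4paper,hmargin=3.2cm,vmargin=3.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

\begin{document}

\begin{center}
{\bf\LARGE Complex contact structures on Stein manifolds are tight}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace*{0.6cm}

\begin{quote}
{\small
\noindent{\bf Abstract}\hspace*{0.1cm}
A complex contact manifold carries a circle bundle with a natural real contact structure, its contactisation. We prove that the contactisation of every Stein contact manifold is tight. For an arbitrary holomorphic contact structure on $\C^{2n+1}$, it is contactomorphic to an open subset of the standard $\R^{4n+3}$. In contrast, for every $n\ge1$ we construct a complex contact manifold diffeomorphic to $\R^{4n+2}$ whose contactisation is overtwisted. We also show that the real part of any holomorphic symplectic form on $\C^{2n}$ embeds into the standard symplectic $\R^{4n}$.

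\vspace*{0.2cm}
\noindent{\bf Keywords}\hspace*{0.1cm} complex contact structures, Stein manifolds, tightness, overtwisted disks.

\vspace*{0.1cm}
\noindent{\bf MSC (2020):}\hspace*{0.1cm} 53D10; 32Q28, 53D35, 57R17}
\end{quote}

\section{Introduction and main results}

A {\em complex contact manifold} is a pair $(X,\xi)$, where $X$ is a complex manifold of dimension $2n+1\ge3$ and $\xi\subset TX$ is locally the kernel of a holomorphic $1$-form $\alpha$ such that $\alpha\wedge(d\alpha)^n$ has no zeros. The standard example is $\C^{2n+1}$ with the form
\[
 \alpha_0=dz+\sum_{j=1}^n x_j\,dy_j .
\]
Forstneri\v c \cite{F17} found the first nonstandard contact structures on $\C^{2n+1}$. They are pullbacks of $\alpha_0$ by Fatou--Bieberbach maps, and he recognised them by their Kobayashi hyperbolicity. He proposed to classify complex contact structures on Euclidean spaces along the lines of Eliashberg's classification on $\R^3$ \cite{E93}. That classification rests on the dichotomy between tight and overtwisted structures, which goes back to Bennequin \cite{Be}, and Forstneri\v c asked whether an invariant like the overtwisted disk can be used in the complex case. We show that the dichotomy exists for complex contact manifolds, and that all Stein manifolds lie on its tight side.

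The dichotomy is defined as follows. Let $\pi\colon E\to X$ be the line bundle of complex linear covectors which annihilate $\xi$, and let $S\subset E$ be the complement of the zero section. The tautological $1$-form $\theta$ on $E$ is given by $\theta_\zeta=\zeta\circ d\pi$. Its differential is a holomorphic symplectic form on $S$. Hence the kernel of $\Re\theta$ descends to a real contact structure $\eta$ on the circle bundle $P=S/\R_{>0}$, which has dimension $4n+3$. If $\xi=\ker\alpha$ on all of $X$, then
\[
 P=X\times\R/2\pi\Z,\qquad \eta=\ker\Re(e^{it}\alpha).
\]
The pair $(P,\eta)$ is the {\em contactisation} of $(X,\xi)$. It is defined more generally for fat distributions, and Fern\'andez, del Pino and Zhou \cite{FPZ} recently used it to prove rigidity results for submanifolds of $(\C^{2n+1},\alpha_0)$.

We call $(X,\xi)$ {\em overtwisted} if $(P,\eta)$ contains an overtwisted disk in the sense of Borman, Eliashberg and Murphy \cite{BEM}, and {\em tight} otherwise. These properties are invariant under holomorphic contactomorphisms, and open subsets of tight manifolds are tight.

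\begin{theorem}\label{th:euclid}
Let $\xi$ be any holomorphic contact structure on $\C^{2n+1}$, $n\ge1$. Then the contactisation of $\xi$ is contactomorphic to an open subset of the standard contact space $\R^{4n+3}$, and so is its universal cover. In particular, $\xi$ is tight.
\end{theorem}

The standard $\R^{4n+3}$ embeds into every contact manifold of the same dimension \cite{CKS}. Thus the contactisations of any two holomorphic contact structures on $\C^{2n+1}$ embed into each other. It follows that they cannot be told apart by the presence of an overtwisted disk, or of any other prescribed model region.

Theorem \ref{th:euclid} has a counterpart on every Stein manifold. We write $d^cu=-du\circ J$, where $J$ is the complex structure. A Hermitian norm $\rho$ on $E$ has the local expression
\begin{equation}\label{eq:rho}
 \rho(\tau\alpha_x)=|\tau|\,e^{\varphi(x)},\qquad \tau\in\C,
\end{equation}
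and the form $\omega_\rho=dd^c\varphi$ is well defined on $X$. If $\omega_\rho$ is positive, then the kernel of $d^c\rho$ defines a second contact structure $\eta_\rho$ on $P$, the {\em prequantisation} of the K\"ahler manifold $(X,\omega_\rho)$. It depends only on the Hermitian line bundle $(E,\rho)$.

\begin{theorem}\label{th:stein}
Every holomorphic contact structure on a Stein manifold is tight. More precisely, its contactisation admits an open contact embedding $(P,\eta)\hookrightarrow(P,\eta_\rho)$ for some norm $\rho$ with $\omega_\rho>0$, and every relatively compact open subset of $(P,\eta)$ embeds into the contact boundary of a Stein domain.
\end{theorem}

In $\C^{2n+1}$, pseudoconvexity can be supplied by the envelope of holomorphy.

\begin{corollary}\label{cor:domain}
Every holomorphic contact form on an arbitrary domain in $\C^{2n+1}$ defines a tight structure.
\end{corollary}

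On the other hand, the conclusion fails for domains with several sheets.

\begin{theorem}\label{th:ot}
For every $n\ge1$ there are a complex manifold $X$, diffeomorphic to $\R^{4n+2}$, and a locally biholomorphic map $\Phi\colon X\to\C^{2n+1}$ such that $(X,\ker\Phi^*\alpha_0)$ is overtwisted. One may choose $\Phi$ with bounded image, in which case $X$ is Kobayashi hyperbolic.
\end{theorem}

So the Stein hypothesis in Theorem \ref{th:stein} cannot be replaced by contractibility, hyperbolicity, or the existence of a strictly plurisubharmonic function. Taken together, these results answer Forstneri\v c's question for overtwistedness in the above sense. It is a nontrivial invariant of complex contact manifolds in every dimension, but it never occurs on $\C^{2n+1}$.

Our method also applies to symplectic forms.

\begin{theorem}\label{th:symp}
Let $\omega$ be a holomorphic symplectic form on a Stein manifold $M$.
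\begin{enumerate}
\item[(a)] For every smooth strictly plurisubharmonic exhaustion function $\psi$ there is an open symplectic embedding $(M,\Re\omega)\hookrightarrow(M,\Re\omega+dd^c\psi)$. The latter form tames $J$.
\item[(b)] If $\Re\omega$ is exact, then $(M,\Re\omega)$ embeds into $(M,dd^c\psi)$ for a suitable such $\psi$.
\item[(c)] If $M=\C^{2n}$, then $(M,\Re\omega)$ is symplectomorphic to an open subset of the standard $\R^{4n}$.
\end{enumerate}
\end{theorem}

In particular, none of Gromov's exotic symplectic structures on $\R^{4n}$, which contain closed exact Lagrangian submanifolds \cite{Gr}, is the real part of a holomorphic symplectic form on $\C^{2n}$.

The contact theorems are deduced from the next two propositions.

\begin{proposition}\label{prop:embed}
Let $(X,\xi)$ be a complex contact manifold with a complete Hermitian metric $|\cdot|$, and let $\rho$ be a Hermitian norm on $E$ satisfying
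\begin{equation}\label{eq:adm}
 \omega_\rho(v,Jv)\ge|v|^2\quad(v\in TX),\qquad \rho(\zeta)\ge|\zeta|\quad(\zeta\in E),
\end{equation}
where $|\zeta|$ is the operator norm of the covector $\zeta$. Then there is an open contact embedding $F\colon(P,\eta)\hookrightarrow(P,\eta_\rho)$ which is isotopic to the identity through open embeddings.
\end{proposition}

For the second one, let $G\colon N\to\R^3$ be a local diffeomorphism. The {\em tube} over $N$ is the manifold $X=N\times\R^3\times\C^{2n-2}$, with the complex structure pulled back by the local diffeomorphism $\Phi\colon X\to\C^{2n+1}$ which sends $(u,v,w)$ to the point with coordinates
\begin{equation}\label{eq:tube}
 (x_1,y_1,z)=G(u)+iv,\qquad (x_2,y_2,\dots,x_n,y_n)=w .
\end{equation}

\begin{proposition}\label{prop:tube}
If $N$ is diffeomorphic to $\R^3$ and the real contact form $G^*(dz+x\,dy)$ is overtwisted, then the tube $(X,\ker\Phi^*\alpha_0)$ is overtwisted.
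\end{proposition}

Proposition \ref{prop:embed} is proved in Section \ref{sec:flow}. The forms $\Re\theta+t\,d^c\rho$ define contact structures for all $t\ge0$, and this links $\eta$ to $\eta_\rho$. Such a path says nothing by itself, because Gray's stability theorem fails on open manifolds; indeed, it also exists for the overtwisted tubes. The main point is that for $t>0$ the Gray vector field of this particular path has speed at most $1/(2t)$ over $X$, whatever the contact structure is. Its flow therefore exists forward in time, starting from $t=0$. Theorems \ref{th:euclid}, \ref{th:stein} and \ref{th:symp} follow in Section \ref{sec:tight}, and the overtwisted examples are constructed in Section \ref{sec:ot}.

Several ingredients have predecessors. Combining the real part of a holomorphic symplectic form with a K\"ahler form is the basic operation of hyperk\"ahler geometry \cite{HKLR}. On the circle bundle over the twistor space of a positive quaternion-K\"ahler manifold, it gives the sphere of contact forms of a $3$-Sasakian structure \cite{BG}, which relates $\eta$ to $\eta_\rho$ in that compact case. Here we need no compatibility between $\rho$ and $\theta$. The use of plurisubharmonic functions to control Moser flows is due to Eliashberg and Gromov \cite{EG}; see also \cite{CE}. Proposition \ref{prop:tube} relies on the fact that large neighbourhoods of overtwisted submanifolds are overtwisted, which comes from Niederkr\"uger and Presas \cite{NP} and Casals, Murphy and Presas \cite{CMP}. Complexifications of real overtwisted structures on Stein tubes were considered by Forstneri\v c \cite{F20}; by Theorem \ref{th:stein} those are tight in our sense.

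We stress that our embeddings are smooth and not holomorphic, and that we do not classify contact structures on $\C^{2n+1}$ up to holomorphic isotopy. We do not know whether every such structure is the pullback of the standard one by an injective holomorphic map. Theorem \ref{th:euclid} is the real counterpart of that statement. We also do not know whether the contactisations in Theorem \ref{th:euclid} are all contactomorphic, or whether there is a compact overtwisted complex contact manifold.

\section{From the contactisation to the prequantisation}\label{sec:flow}

This section contains the proof of Proposition \ref{prop:embed}. Let $\delta_r\colon S\to S$ be multiplication by $r>0$, and let $Z$ be the vector field with flow $\delta_{e^s}$. We call a real $1$-form $\lambda$ on $S$ {\em conical} if
\[
 \delta_r^*\lambda=r\lambda,\qquad \lambda(Z)=0,\qquad d\lambda\ \text{is nondegenerate}.
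\]
By Cartan's formula, such a form satisfies $\iota_Zd\lambda=\lambda$. Hence its restriction to the image of any section of $S\to P$ is a contact form, and $\ker\lambda$ descends to a contact structure on $P$.

\begin{lemma}\label{lem:cone}
Let $\rho$ be a norm with $\omega_\rho>0$, and put $\ell=d\log\rho$. If $a,b\ge0$ are not both zero, then $\lambda=a\Re\theta+b\,d^c\rho$ is conical. For every $v\in TS$ we have
\begin{equation}\label{eq:levi}
 d\lambda(v,Jv)=b\rho\,\bigl(\omega_\rho(\pi_*v,J\pi_*v)+\ell(v)^2+\ell(Jv)^2\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Both $\Re\theta$ and $d^c\rho$ are homogeneous of degree one. The first vanishes on $Z$ because $\pi_*Z=0$. The second does because $\rho$ is invariant under the circle action generated by $JZ$.

The form $d\theta$ is complex bilinear and skew, so $d\theta(v,Jv)=i\,d\theta(v,v)=0$. Moreover,
\[
 dd^c\rho=\rho\,\bigl(dd^c\log\rho+d\log\rho\wedge d^c\log\rho\bigr),
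\]
and $dd^c\log\rho=\pi^*\omega_\rho$ by \eqref{eq:rho}. This gives \eqref{eq:levi}.

Suppose that $b>0$ and $v\ne0$. If $\pi_*v\neq0$, then \eqref{eq:levi} is positive. Otherwise $v$ is a combination of $Z$ and $JZ$, and \eqref{eq:levi} is positive since $\ell(Z)=1$ and $\ell(JZ)=0$. Thus $d\lambda$ is nondegenerate. For $b=0$, write $\theta=\tau\alpha$ locally. Then
\[
 (d\theta)^{n+1}=(n+1)\,\tau^n\,d\tau\wedge\alpha\wedge(d\alpha)^n\neq0 ,
\]
and the real part of a nondegenerate complex bilinear form is nondegenerate.
\end{proof}

We use Gray's theorem in the following form.

\begin{lemma}\label{lem:gray}
Let $\lambda_t$ $(0\le t\le1)$ be a smooth family of conical forms, and define vector fields $Y_t$ on $S$ by
\begin{equation}\label{eq:moser}
 \iota_{Y_t}d\lambda_t=-\dot\lambda_t .
\end{equation}
Assume that $X$ carries a complete metric, and that for each $\epsilon>0$ the length $|\pi_*Y_t|$ is bounded on $S$, uniformly for $t\in[\epsilon,1]$. Then the flow $f_t$ of $Y_t$ with $f_0=\mathrm{Id}$ is defined on all of $S$ for $0\le t\le1$. It induces open contact embeddings $(P,\ker\lambda_0)\hookrightarrow(P,\ker\lambda_t)$.
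\end{lemma}

\begin{proof}
Both $d\lambda_t$ and $\dot\lambda_t$ are homogeneous of degree one, so $Y_t$ is invariant under $\delta_r$ and descends to $P$. Every trajectory in $P$ starting at time $0$ exists up to some time $\epsilon>0$, which may depend on the initial point. From then on, its projection to $X$ has bounded speed, so it stays in a compact set by completeness. Since $P\to X$ is proper, the trajectory continues up to time $1$. The same holds for its lifts to $S$, because the derivative of the logarithm of any norm along $Y_t$ is a smooth function on $P\times[0,1]$. The maps $f_t$ are therefore everywhere defined injective local diffeomorphisms commuting with $\delta_r$.

Finally, $\lambda_t(Y_t)=d\lambda_t(Z,Y_t)=\dot\lambda_t(Z)=0$, and hence
\[
 \frac{d}{dt}f_t^*\lambda_t
 =f_t^*\bigl(\dot\lambda_t+\iota_{Y_t}d\lambda_t+d(\lambda_t(Y_t))\bigr)=0 . \qedhere
\]
\end{proof}

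\begin{proof}[Proof of Proposition \ref{prop:embed}]
We apply Lemma \ref{lem:gray} to two families, both conical by Lemma \ref{lem:cone}. The first is
\[
 \lambda_t=\Re\theta+t\,d^c\rho,\qquad 0\le t\le1 .
\]
Fix $t>0$ and a point of $S$, and write $Y=Y_t$ and $m=\ell(Y)$. Evaluating \eqref{eq:moser} on $JY$ gives
\[
 d\lambda_t(Y,JY)=-d^c\rho(JY)=-d\rho(Y)=-\rho\,m .
\]
By \eqref{eq:levi} and \eqref{eq:adm}, the left side is at least $t\rho\,(|\pi_*Y|^2+m^2)$. Consequently
\[
 t\,|\pi_*Y|^2\le-m-tm^2\le\frac1{4t},
 \qquad\text{so}\qquad |\pi_*Y|\le\frac1{2t}.
\]
Lemma \ref{lem:gray} now embeds $(P,\eta)$ into $(P,\ker(\Re\theta+d^c\rho))$.

The second family is
\[
 \lambda_t=(1-t)\Re\theta+d^c\rho,\qquad 0\le t\le1 .
\]
Here \eqref{eq:moser} reads $\iota_Yd\lambda_t=\Re\theta$. At a point $\zeta\in S$ we obtain from \eqref{eq:levi} and both parts of \eqref{eq:adm} that
\[
 \rho\,|\pi_*Y|^2\le d\lambda_t(Y,JY)=\Re\zeta(J\pi_*Y)\le|\zeta|\,|\pi_*Y|\le\rho\,|\pi_*Y| .
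\]
Thus $|\pi_*Y|\le1$, and Lemma \ref{lem:gray} embeds $(P,\ker(\Re\theta+d^c\rho))$ into $(P,\eta_\rho)$. The composition $F$ of the two embeddings has the required properties, the isotopy being given by the two flows.
\end{proof}

\section{Tightness on Stein manifolds}\label{sec:tight}

We now prove Theorems \ref{th:euclid}, \ref{th:stein} and \ref{th:symp}, and Corollary \ref{cor:domain}. We use the following fact from real contact topology: {\em the boundary of a Stein domain, with its field of complex tangents, is tight}. Indeed, an overtwisted manifold contains a plastikstufe \cite{BEM}, and a closed contact manifold containing a plastikstufe has no exact symplectic filling \cite{Ni}. In particular, the standard sphere and its open subsets are tight.

Norms satisfying \eqref{eq:adm} exist on every Stein contact manifold $X$. To see this, fix a complete Hermitian metric, a norm $\rho_0$ on $E$, and a smooth strictly plurisubharmonic exhaustion function $\psi\ge0$ on $X$. For a smooth convex increasing function $\chi$, set
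\begin{equation}\label{eq:chi}
 \rho=\rho_0\,e^{\chi\circ\psi},\qquad\text{so that}\qquad
 \omega_\rho\ge\omega_{\rho_0}+\chi'(\psi)\,dd^c\psi .
\end{equation}
On each compact set $\{k\le\psi\le k+1\}$, the inequalities \eqref{eq:adm} hold as soon as $\chi(k)$ and $\chi'(k)$ are large enough. We choose $\chi$ which meets these conditions for all integers $k\ge0$.

\begin{proof}[Proof of Theorem \ref{th:stein}]
Let $\rho$ be as above. Proposition \ref{prop:embed} gives the embedding into $(P,\eta_\rho)$. Since an overtwisted disk is compact, it remains to show that for each $c>0$ the part of $(P,\eta_\rho)$ over $\{\psi<c\}$ embeds into the boundary of a Stein domain.

Choose a smooth convex function $\kappa$ which vanishes on $(-\infty,c]$ and has $\kappa'>0$ on $(c,\infty)$. After rescaling $\kappa$, we may assume that $\kappa^{-1}(1)$ is a regular value of $\psi$. The total space $E$ is Stein, and
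\[
 u=\rho^2+\kappa\circ\psi\circ\pi
\]
is a smooth plurisubharmonic exhaustion function on it. Consider a point where $u=1$.

If the point lies in $S$, then $du(Z)=2\rho^2>0$. Also, $u$ is strictly plurisubharmonic there, because $\rho$ is so by \eqref{eq:levi}.

If the point lies on the zero section, then $\kappa(\psi)=1$, so $du\ne0$. The Levi form of $\rho^2=|\tau|^2e^{2\varphi}$ at this point is a positive multiple of $|d\tau|^2$, and the Levi form of $\kappa\circ\psi$ is positive on $TX$. So $u$ is again strictly plurisubharmonic.

Thus $W=\{u\le1\}$ is a compact strongly pseudoconvex domain in a Stein manifold, and hence a Stein domain. Over $\{\psi<c\}$ its boundary is the section $\{\rho=1\}$ of $S\to P$. Its field of complex tangents there is the kernel of $d^cu=2d^c\rho$, which is $\eta_\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:euclid}]
Put $d=2n+1$, and let $w$ be the coordinates on $\C^d$. Holomorphic line bundles on $\C^d$ are trivial, so $\xi=\ker\alpha$ for an entire contact form $\alpha$. In \eqref{eq:chi} we use the Euclidean metric, $\psi=|w|^2$ and $\rho_0(\tau\alpha)=|\tau|$, and we take $\chi'>0$. With $t=\arg\tau$ and $\sigma=\Im\sum_j\bar w_j\,dw_j$, the structure $\eta_\rho$ is the kernel of
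\[
 d^c\log\rho=dt+2\chi'(|w|^2)\,\sigma .
\]
Since $\chi'$ is positive and nondecreasing, the map
\begin{equation}\label{eq:h}
 h(w)=\sqrt{2\chi'(|w|^2)}\;w
\end{equation}
is a diffeomorphism of $\C^d$, and it satisfies $h^*\sigma=2\chi'(|w|^2)\,\sigma$. Hence $(P,\eta_\rho)$ is contactomorphic to $\C^d\times\R/2\pi\Z$ with the form $dt+\sigma$. The map
\[
 (w,t)\longmapsto\frac{(w,e^{it})}{\sqrt{1+|w|^2}}\in S^{2d+1}\subset\C^{d+1}
\]
is a nonsurjective open embedding, and it pulls back the standard contact form of the sphere to $(dt+\sigma)/(1+|w|^2)$. The complement of a point in the standard sphere is the standard $\R^{2d+1}=\R^{4n+3}$ \cite[Section 2.1]{Ge}. Composing with the embedding $F$ from Proposition \ref{prop:embed} proves the first claim.

Since $F$ is injective and homotopic to the identity, it lifts to an embedding of universal covers. The universal cover of its target is $(\C^d\times\R,dt+\sigma)$, which is again the standard $\R^{4n+3}$.
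\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:domain}]
A domain $D\subset\C^{2n+1}$ is an open subset of its envelope of holomorphy $\widetilde D$, a Stein Riemann domain over $\C^{2n+1}$ to which all holomorphic functions on $D$ extend \cite[Section 5.4]{Ho}. Let $\alpha$ be a holomorphic contact form on $D$, and let $f$ be the coefficient of $\alpha\wedge(d\alpha)^n$ in the Euclidean coordinates. The coefficients of $\alpha$ and the function $1/f$ extend to $\widetilde D$. So $\alpha$ extends as a contact form, and Theorem \ref{th:stein} applies to $\widetilde D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:symp}]
(a) The forms $\Omega_t=\Re\omega+t\,dd^c\psi$ satisfy $\Omega_t(v,Jv)=t\,dd^c\psi(v,Jv)$. So they tame $J$ for $t>0$, and they are symplectic for $t\ge0$. Define $Y_t$ by $\iota_{Y_t}\Omega_t=-d^c\psi$. Then
\[
 d\psi(Y_t)=d^c\psi(JY_t)=-\Omega_t(Y_t,JY_t)\le0 .
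\]
Forward trajectories therefore remain in compact sublevel sets of $\psi$, and the flow $f_t$ is defined on $M$ for all $t\ge0$. Cartan's formula gives $f_1^*\Omega_1=\Omega_0$.

(b) Write $\Re\omega=d\lambda$, and fix a complete Hermitian metric on $M$. After composing $\psi$ with a rapidly increasing convex function, we may assume that
\[
 dd^c\psi(v,Jv)\ge(1+|\lambda|)\,|v|^2
\]
at every point. The forms $\Omega'_t=(1-t)\Re\omega+dd^c\psi$ are symplectic. Their Moser vector field, given by $\iota_{Y_t}\Omega'_t=\lambda$, satisfies
\[
 (1+|\lambda|)\,|Y_t|^2\le\Omega_t'(Y_t,JY_t)=\lambda(JY_t)\le|\lambda|\,|Y_t| .
\]
Hence $|Y_t|\le1$, and its flow identifies $\Re\omega+dd^c\psi$ with $dd^c\psi$. Now apply (a).

(c) In (b) we may take $\psi=\chi(|w|^2)$, with $\chi$ convex and $\chi'>0$. The diffeomorphism \eqref{eq:h} then pulls back the standard form $d\sigma$ to $dd^c\psi$.
\end{proof}

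\section{Overtwisted tubes}\label{sec:ot}

In this section we prove Proposition \ref{prop:tube} and Theorem \ref{th:ot}. We need the following result of Casals, Murphy and Presas \cite[Theorem 1.1]{CMP}: {\em if $\beta$ is an overtwisted contact form on $\R^3$ and $k\ge1$, then $\R^3\times\R^{2k}$ with the form $\beta+\frac12(p\,dq-q\,dp)$ is overtwisted}. Here $q,p\in\R^k$ and $p\,dq=\sum_jp_j\,dq_j$. We first derive a variant in which $p$ is arbitrarily small.

\begin{lemma}\label{lem:thin}
Let $\beta$ be an overtwisted contact form on a manifold $N$ diffeomorphic to $\R^3$, and let $k\ge1$. There is an open set $N_0\Subset N$ such that for every $\epsilon>0$ the manifold
\[
 U_\epsilon=\{(u,q,p)\in N_0\times\R^k\times\R^k:\ |p|<\epsilon\}
\]
with the contact form $\beta+p\,dq$ is overtwisted.
\end{lemma}

\begin{proof}
We first rescale $\beta$ so that its Reeb vector field becomes complete. Let $R$ be the Reeb field of $\beta$, and let $\psi$ be a smooth exhaustion function on $N$. Define the section $V$ of $\ker\beta$ by $\iota_Vd\beta=d\psi(R)\beta-d\psi$, and note that $d\psi(V)=0$. For a smooth function $g>0$ on $\R$, the Reeb field of $\beta'=\beta/g(\psi)$ is
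\[
 R'=g(\psi)R+g'(\psi)V .
\]
If $g$ decreases fast enough, then $d\psi(R')=g(\psi)\,d\psi(R)$ is bounded. The flow $\phi_s$ of $R'$ then exists for all $s\in\R$.

On $N\times\R^{2k}$, the substitution $p'=p/g(\psi)$ turns $\beta+p\,dq$ into a positive multiple of $\beta'+p'dq$. The latter form is the pullback of $\beta'+\frac12(p'dq-q\,dp')$ by the diffeomorphism
\[
 (u,q,p')\longmapsto(\phi_{q\cdot p'/2}(u),q,p').
\]
By the quoted theorem, $(N\times\R^{2k},\beta+p\,dq)$ contains an overtwisted disk. Let $N_0\Subset N$ be a neighbourhood of its projection to $N$. The map $(u,q,p)\mapsto(u,q/r,rp)$ preserves $\beta+p\,dq$, and for small $r>0$ it moves the disk into $U_\epsilon$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:tube}]
Write $G=(a,b,c)$ and $v=(a',b',c')$ in \eqref{eq:tube}, so that $\beta=dc+a\,db$ is overtwisted on $N$. On the part of $P=X\times\R/2\pi\Z$ where $|t|<\pi/2$, put $\kappa=\tan t$. There the contact form $\Re(e^{it}\Phi^*\alpha_0)$, divided by $\cos t$, equals
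\begin{equation}\label{eq:form}
 dc+(a-\kappa a')\,db-\kappa\,dc'-(a'+\kappa a)\,db'
 +\sum_{j=2}^n\Re\bigl((1+i\kappa)x_j\,dy_j\bigr).
\end{equation}
Let $\gamma_s$ be the local flow of the vector field on $N$ which $G$ maps to $\partial/\partial x$. It fixes $b$ and $c$, and it increases $a$ by $s$.

Take $U_\epsilon$ from Lemma \ref{lem:thin} with $k=2n$. We define a map $\Psi\colon U_\epsilon\to P$ by sending $(u,q,p)$ to the point with coordinates
\begin{gather*}
 \kappa=p_1,\qquad a'=\frac{p_2-\kappa a(u)}{1+\kappa^2},\qquad b'=-q_2,\qquad c'=-q_1,\\
 x_j=\frac{p_{2j-1}-ip_{2j}}{1+i\kappa},\qquad y_j=q_{2j-1}+iq_{2j}\qquad(2\le j\le n),
\end{gather*}
and with $N$-component $\tilde u=\gamma_{\kappa a'}(u)$. Since $N_0\Subset N$ and $\kappa a'=O(\epsilon^2)$, the map is defined on all of $U_\epsilon$ when $\epsilon$ is small. By construction,
\[
 a(\tilde u)-\kappa a'=a(u),\qquad a'+\kappa a(\tilde u)=p_2 .
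\]
Hence $\Psi$ pulls back \eqref{eq:form} to $\beta+p\,dq$. In particular, it is a local diffeomorphism. It is also injective: the image point determines $\kappa$ and $a'$, hence $u=\gamma_{-\kappa a'}(\tilde u)$, and then $q$ and $p$. So $(P,\eta)$ contains the overtwisted manifold $U_\epsilon$ as an open subset.
\end{proof}

It remains to find a map $G$ to which the proposition applies. The following fact is well known in real contact topology, and we include a proof.

\begin{lemma}\label{lem:immersion}
There are a manifold $N$ diffeomorphic to $\R^3$ and a local diffeomorphism $G\colon N\to\R^3$ such that $G^*(dz+x\,dy)$ is overtwisted.
\end{lemma}

\begin{proof}
Let $\gamma\colon\R/2\pi\Z\to\R^3$ be a Legendrian knot for $dz+x\,dy$ whose projection to the $(x,y)$-plane has rotation number one, for instance a once stabilised unknot. The formula
\[
 f(re^{is})=\gamma(s)+(0,0,r-1)
\]
defines an immersion of a neighbourhood of the unit circle in $\R^2$. The loop of frames $(f_r,f_s)=(\partial_z,\dot\gamma)$ represents the nontrivial element of the fundamental group $\Z/2$ of the space of $2$-frames in $\R^3$. The loop formed by the two Cartesian partial derivatives of $f$ differs from it by one full turn, so it is contractible. Thus $df$ extends over the unit disk as an injective bundle map.

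By the relative Smale--Hirsch theorem \cite{Hi}, there is an immersion of a slightly larger open disk $D$ which agrees with $f$ near the unit circle. Thicken it in the normal direction, shrinking $D$ a little if necessary, to a local diffeomorphism $G\colon N=D\times(-\delta,\delta)\to\R^3$.

For the contact form $G^*(dz+x\,dy)$, the unit circle in $D\times\{0\}$ is a Legendrian knot bounding an embedded disk. Along the knot, this disk is transverse to the contact planes, because $G_*\partial_r=\partial_z$. Hence the knot has Thurston--Bennequin invariant $0$. In a tight contact $3$-manifold, a Legendrian knot bounding an embedded disk has Thurston--Bennequin invariant at most $-1$ \cite{E92}. Therefore $N$ is overtwisted.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:ot}]
The tube $X$ over the manifold $N$ of Lemma \ref{lem:immersion} is diffeomorphic to $\R^{4n+2}$, and it is overtwisted by Proposition \ref{prop:tube}. To make the image of $\Phi$ bounded, replace $X$ by a relatively compact smooth open ball in it which contains the projection of an overtwisted disk. The new manifold is a Riemann domain over a bounded domain in $\C^{2n+1}$, and hence it is Kobayashi hyperbolic \cite{Ko}.
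\end{proof}

\end{document}
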